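\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sign}{sign}

\title{Pfaffian structures for random matrix ensembles\\ from a sum of residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In random matrix ensembles with orthogonal or unitary-symplectic symmetry, averages of ratios of characteristic polynomials are Pfaffians built from averages of at most two such polynomials. Kieburg and Guhr established this for arbitrary pair weights. We give an elementary, self-contained proof of their result. The residues of one rational function sum to zero, and integrating this relation yields the row expansion of the Pfaffian. No determinantal form of the integrand, integration theorem for determinants or block Pfaffian identity is needed. The proof covers even and odd dimension and any numbers of polynomials in the numerator and denominator.
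\end{abstract}

\section{Introduction}\label{sec1}

Ratios of characteristic polynomials generate the spectral correlations of random matrices~\cite{Meh04,BorStr}. Their averages also serve as partition functions in models of Quantum Chromodynamics~\cite{AkeBas,AKP}. For factorizing weights with orthogonal or unitary-symplectic symmetry they are Pfaffians. This structure has recently been applied to theta function identities~\cite{BorBuc} and to derivatives of characteristic polynomials~\cite{AAKP}.

Several derivations are known. Borodin and Strahov~\cite{BorStr} treated real symmetric and Hermitian self-dual matrices through a continuum limit of discrete ensembles. Kieburg and Guhr~\cite{KG2} allowed an arbitrary weight for pairs of eigenvalues, which brings in the non-Hermitian ensembles too. They write the integrand as a Cauchy--Vandermonde determinant~\cite{BasFor}, integrate it by an extension of de Bruijn's theorem~\cite{Bru}, and reduce the resulting block Pfaffian by the Schur complement formula. The first two tools are proved in a companion paper~\cite{KG1}. Other routes use Schur function expansions~\cite{BabKim}, or free fermions together with bosonization and Wick's theorem~\cite{Leu,Orl}.

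Here we prove the theorem of Kieburg and Guhr without these tools. The integrand stays a product throughout. Its residues in one extra variable give a linear recursion for the averages, and this recursion is the one which defines a Pfaffian.

Only the proof is new, and it draws on earlier ideas. From Ref.~\cite{KG2} we take the form of the kernel, the multiplication of the integrand by a Cauchy--Vandermonde product, and the removal of a variable by sending it to infinity. Partial fractions and induction were used for unitary ensembles in Refs.~\cite{BDS,AkePot}. Our residue relation is a relative of the skew orthogonality of averaged characteristic polynomials~\cite{Eyn,Kan,AKP} and of the bilinear identities of the Pfaff lattice~\cite{ASM,Leu}. Arriving at a Pfaffian through its row expansion is familiar from proofs of Wick's theorem.

Section~\ref{sec2} explains the idea for products of characteristic polynomials. The general theorem is stated in Sec.~\ref{sec3} and specialized to matrix ensembles in Sec.~\ref{sec4}. Section~\ref{sec5} concludes. The complete proof is in Appendix~\ref{app}.

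\section{Outline}\label{sec2}

Let $\Delta_n(z)=\prod_{a<b}(z_a-z_b)$. A pair weight $g$ defines the skew product
\begin{equation}\label{skew}
 \langle f_1,f_2\rangle=\int g(u,v)\,[f_1(v)f_2(u)-f_1(u)f_2(v)]\,d[u]\,d[v]\,.
\end{equation}
Hermitian self-dual matrices, for instance, correspond to $g(u,v)=P(u)\delta(u-v)/(u-v)$ on the real line. We fix an even number $d$ and put
\[
 W(x_1,\ldots,x_k)=\frac1{N!}\int\Delta_d(x_1,\ldots,x_k,z_1,\ldots,z_{2N})\prod_{j=1}^Ng(z_{2j-1},z_{2j})\,d[z]\,,\qquad k+2N=d\,.
\]
Up to the factor $\Delta_k(x)$ and normalization, this is the average of $k$ characteristic polynomials.

Take a polynomial $f$ of degree less than $d$ and $d+1$ points $\zeta_i$. The residues of $f(t)/\prod_i(t-\zeta_i)$ sum to zero, so that
\[
 \sum_{i=1}^{d+1}(-1)^{i-1}f(\zeta_i)\,\Delta_d(\zeta_1,\ldots,\widehat{\zeta_i},\ldots,\zeta_{d+1})=0\,,
\]
where the hat marks an omitted entry. Let the first points be $x_1,\ldots,x_m$ with $m$ odd, and integrate over the others in pairs. The two terms belonging to a pair combine into a skew product with the polynomial $\phi(t)=W(t,x_1,\ldots,x_m)$, and we obtain
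\begin{equation}\label{out}
 \langle f,\phi\rangle=\sum_{j=1}^m(-1)^{j-1}f(x_j)\,W(x_1,\ldots,\widehat{x_j},\ldots,x_m)\,.
\end{equation}
If the skew product is non-degenerate on polynomials of degree less than $d$, we can choose $f=K(x_0,\cdot)$ such that $\langle f,p\rangle=p(x_0)$ for all of them. The left hand side of Eq.~\eqref{out} is then $W(x_0,\ldots,x_m)$, and the equation is the row expansion of a Pfaffian. Hence $W=W(\emptyset)\Pf[K(x_i,x_j)]$.

Denominators add simple poles to $\phi$ and $f$. An odd number of eigenvalues adds one unpaired term. The argument is otherwise the same.

\section{Main result}\label{sec3}

For $n=2N+\chi$ with $\chi\in\{0,1\}$, the integral of Ref.~\cite{KG2} is
\begin{equation}\label{Z}
 Z_n(x;y)=\int\Delta_n(z)\prod_{a=1}^n\frac{\prod_{b=1}^{k_2}(x_b-z_a)}{\prod_{b=1}^{k_1}(y_b-z_a)}\,d\mu_n\,,\qquad
 d\mu_n=h(z_n)^\chi\prod_{j=1}^Ng(z_{2j-1},z_{2j})\,d[z]\,.
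\end{equation}
The weights $g$ and $h$ are functions or distributions on $\mathbb C^2$ and $\mathbb C$.

To treat numerator and denominator together, we give the charge $+1$ to each $x_b$ and $z_a$, and the charge $-1$ to each $y_b$. We write $t^\pm$ for the point $t$ with charge $\pm1$. For a list $S=(s_1,\ldots,s_m)$ of distinct points with charges $\epsilon_1,\ldots,\epsilon_m$ we define
\begin{equation}\label{E}
 E(S)=\prod_{i<j}(s_i-s_j)^{\epsilon_i\epsilon_j}\,,\qquad q(S)=\sum_j\epsilon_j\,.
\end{equation}
For an integer $d$, we fill up $S$ with integration variables until the total charge is $d$,
\begin{equation}\label{W}
 W_d(S)=\frac1{N!}\int E(S,z_1,\ldots,z_n)\,d\mu_n\,,\qquad n=2N+\chi=d-q(S)\,,
\end{equation}
and we set $W_d(S)=0$ if $n<0$. This is the integral~\eqref{Z} with an explicit prefactor:
\begin{equation}\label{WZ}
 W_d(x_1^+,\ldots,x_{k_2}^+,y_1^-,\ldots,y_{k_1}^-)=\frac{\Delta_{k_2}(x)\Delta_{k_1}(y)}{\prod_{a,b}(x_a-y_b)}\,\frac{Z_n(x;y)}{N!}\,,\qquad d=n+k_2-k_1\,.
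\end{equation}

Let $R$ be the span of the monomials $t^a$, $0\le a<d$, and of the functions $f_y(t)=1/(y-t)$, where $y$ runs over the negative points. We assume only that the skew product~\eqref{skew} and the linear form $h(f)=\int h(z)f(z)\,d[z]$ exist on $R$. The integrand of Eq.~\eqref{W} is antisymmetric in $z$ and lies in the finite dimensional space $R^{\otimes n}$. The integral is therefore a finite sum of products of such skew products and values of $h$, and may be performed in any order.

We extend the skew product to linear forms $\ell,\ell'$ on $R$ by
\begin{equation}\label{ext}
 \langle f,\ell\rangle=-\langle\ell,f\rangle=\ell(f)\,,\qquad\langle\ell,\ell'\rangle=0\,.
\end{equation}
To a positive point $s$ we attach the evaluation $\psi_s=\delta_s$, where $\delta_s(f)=f(s)$. To a negative point we attach the function $\psi_s=f_s$. For $d\geq0$ let $e_a=t^{a-1}$, $1\le a\le d$, and append $e_{d+1}=h$ if $d$ is odd. The moment matrix and the kernel are
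\begin{equation}\label{K}
 M_d=[\langle e_a,e_b\rangle]\,,\qquad
 K_d(s,s')=\langle\psi_s,\psi_{s'}\rangle-\sum_{a,b}\langle\psi_s,e_a\rangle\,(M_d^{-1})_{ab}\,\langle e_b,\psi_{s'}\rangle\,.
\end{equation}
Both are antisymmetric. The Pfaffian of the empty matrix is $1$.

\begin{theorem}[Kieburg and Guhr]\label{thm}
Let $S=(s_1,\ldots,s_m)$ be a list of distinct charged points.

\smallskip\noindent
{\rm(a)} For $d\ge0$ we have $W_d(\emptyset)=\Pf M_d$. If $M_d$ is invertible and $m$ is even, then
\begin{equation}\label{a1}
 W_d(S)=\Pf M_d\;\Pf[K_d(s_i,s_j)]_{1\le i,j\le m}\,.
\end{equation}
In particular $K_d(s,s')=W_d(s,s')/W_d(\emptyset)$, and so, with zeros on the diagonal,
\begin{equation}\label{a2}
 W_d(S)=W_d(\emptyset)^{1-m/2}\,\Pf[W_d(s_i,s_j)]_{1\le i,j\le m}\,.
\end{equation}
{\rm(b)} If $m$ is odd, $d\ge-1$, and $M_{d+1}$ and $K_{d+1}$ exist, then
\begin{equation}\label{b}
 W_d(S)=\Pf\begin{bmatrix}0&W_d(s_j)\\-W_d(s_i)&K_{d+1}(s_i,s_j)\end{bmatrix}_{1\le i,j\le m}.
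\end{equation}
{\rm(c)} Let $d=-r\le0$, and define linear forms by $\ell_a(f_y)=-y^{a-1}$. Then, for every $m$,
\begin{equation}\label{c}
 W_{-r}(S)=\Pf[\langle v_i,v_j\rangle]\,,\qquad (v_1,v_2,\ldots)=(\ell_1,\ldots,\ell_r,\psi_{s_1},\ldots,\psi_{s_m},h)\,,
\end{equation}
where the last entry $h$ is present only if $n$ is odd.
\end{theorem}

The entries in Eqs.~\eqref{a2} and \eqref{b} are averages of one or two characteristic polynomials. For example, with $D=\lfloor d/2\rfloor$,
\begin{gather*}
 W_d(x^+,x'^+)=\frac{(x-x')Z_{d-2}(x,x';\emptyset)}{(D-1)!}\,,\qquad
 W_d(x^+,y^-)=\frac{Z_d(x;y)}{D!\,(x-y)}\,,\\
 W_d(y^-,y'^-)=\frac{(y-y')Z_{d+2}(\emptyset;y,y')}{(D+1)!}\,.
\end{gather*}
The matrix in Eq.~\eqref{c} is sparse. Up to antisymmetry, its only non-zero entries are $1/(x-y)$, $y^{a-1}$, $h(f_y)$ and $\langle f_y,f_{y'}\rangle$.

These are the results of Sec.~3 of Ref.~\cite{KG2}, where $x_b=\kappa_{b2}$ and $y_b=\kappa_{b1}$. For odd $d$, our $M_d$ and $K_d$ are the negatives of the moment matrix and kernel used there. The prefactor in Eq.~\eqref{WZ} is a choice of their square root of the Berezinian. All signs in Theorem~\ref{thm} refer to the conventions~\eqref{Z}--\eqref{W}. The invertibility in (a) and (b) is also needed in Ref.~\cite{KG2}, whose formulae contain the inverse moment matrix.

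\section{Applications}\label{sec4}

Let $P\ge0$ be a density on the real line with finite moments, and let the $y_b$ be non-real. Real symmetric matrices correspond to $g(u,v)=P(u)P(v)\Theta(u-v)$ and $h=P$, with the Heaviside function $\Theta$. Indeed, for symmetric $F$ one has~\cite{Bru,Meh04}
\[
 \frac1{N!}\int F\,\Delta_n\,d\mu_n=\frac1{n!}\int_{\mathbb R^n}F(\lambda)\,|\Delta_n(\lambda)|\prod_aP(\lambda_a)\,d[\lambda]\,.
\]
For Hermitian self-dual matrices we take $n=2N$ and the weight of Sec.~\ref{sec2}. Then $\langle f_1,f_2\rangle=\int P\,(f_1f_2'-f_1'f_2)$ and
\[
 \int F\,\Delta_{2N}\,d\mu_{2N}=\int_{\mathbb R^N}F(\lambda_1,\lambda_1,\ldots,\lambda_N,\lambda_N)\,\Delta_N^4(\lambda)\prod_aP(\lambda_a)\,d[\lambda]\,.
\]
In both cases $W_d(\emptyset)>0$, with $d$ even in the second. Thus $M_d$ is invertible, and Eq.~\eqref{a2} gives the formulae of Borodin and Strahov~\cite{BorStr}.

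The weights of the circular, chiral and non-Hermitian ensembles are tabulated in Ref.~\cite{KG2}. For real asymmetric matrices, the reduction to the form~\eqref{Z} is carried out in Ref.~\cite{AKP}. Theorem~\ref{thm} applies to all of them.

\section{Remarks and conclusions}\label{sec5}

The Pfaffian structure follows from one linear relation, Lemma~\ref{lem} below. Solving it produces the kernel~\eqref{K}, with the inverse moment matrix in place. Parts (b) and (c) require no further multiple integral, because they are obtained from part (a).

The proof also accounts for the two regimes found in Ref.~\cite{KG2}. As a function of one numerator variable $t$, $W_d$ is $O(t^{d-1})$ at infinity. For $d>0$ it may have a polynomial part, and the moment matrix is needed to determine that part. For $d\le0$ it is determined by its poles alone, and no matrix has to be inverted.

\appendix
\section{Details of the calculations}\label{app}

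We write $S_j$ for the list $S$ without $s_j$. We use two properties of the product~\eqref{E}. First, $E$ is antisymmetric under permutations of the charged points, since all exponents are odd. Second,
\begin{equation}\label{res}
 E(t^\pm,S)=E(S)\prod_j(t-s_j)^{\pm\epsilon_j}
\end{equation}
is a rational function of $t$ which is $O(t^{\pm q(S)})$ at infinity. Its poles are simple and lie at the $s_j$ whose charge is opposite to that of $t$. \emph{The residue at such an $s_j$ is $(-1)^{j-1}E(S_j)$.} For $j=1$ this is read off from Eq.~\eqref{res}, and for the other $j$ it follows by antisymmetry.

\subsection{The case $d\ge0$ with even $m$}

We fix $d\geq 0$ and drop it as an index. Let $\chi\in\{0,1\}$ be the parity of $d$. In the lemma, $S$ is what remains of a list of even length after removing its first point $s$.

\begin{lemma}\label{lem}
Let $S$ have odd length $m$ and put $w_j=(-1)^{j-1}W(S_j)$. There are numbers $c_b$ such that $\Phi=\sum_jw_j\psi_{s_j}+\sum_bc_be_b$ satisfies
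\begin{equation}\label{key}
 \langle e_a,\Phi\rangle=0\quad\text{for all }a\,,\qquad\langle\psi_s,\Phi\rangle=W(s,S)\,.
\end{equation}
\end{lemma}

\begin{proof}
Put $\phi(t)=W(t^+,S)$. By Eq.~\eqref{res}, partial fractions in $t$ give
\[
 \phi=p-\sum_{\epsilon_j=-1}w_jf_{s_j}
\]
with a polynomial $p$ of degree less than $d$. Hence
\[
 \Phi=-\phi+\sum_{\epsilon_j=+1}w_j\delta_{s_j}-\chi\,W(S)\,h
\]
has the required form. We check Eq.~\eqref{key}, first for linear forms and then for functions.

For a linear form $\ell$ we have $\langle\ell,\Phi\rangle=\ell(\phi)$. If $s=x^+$, this gives $\langle\delta_x,\Phi\rangle=W(x^+,S)$. If $d$ is odd, it gives $\langle h,\Phi\rangle=h(\phi)=0$, because the antisymmetric function $E$ is integrated in two variables against the same weight $h$.

Now let $f$ be one of the monomials $e_a$, or $f=f_y$ if $s=y^-$. Take $\nu=d+1-q(S)$ variables $z_i$. Since $q(S)$ is odd, $\nu=2N+\chi$ for an integer $N$. If $\nu<0$, then $\Phi=0$ and $W(y^-,S)=0$, so we may assume $\nu\ge0$. The function $f(t)E(t^-,S,z)$ is $O(t^{d-1}t^{-d-1})=O(t^{-2})$, and therefore its residues sum to zero. As $m$ is odd, this reads
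\begin{equation}\label{sum}
 \sum_{\epsilon_j=+1}(-1)^{j-1}f(s_j)E(S_j,z)+\sum_{i=1}^{\nu}(-1)^if(z_i)E(S,z\setminus z_i)=
 \begin{cases}0,&f=e_a,\\E(y^-,S,z),&f=f_y.\end{cases}
\end{equation}
We integrate this identity of rational functions against $d\mu_\nu/N!$.
\begin{itemize}
\item The first sum gives $\sum_{\epsilon_j=+1}w_jf(s_j)$.
\item A pair $(u,v)=(z_{2k-1},z_{2k})$ contributes $f(u)E(v^+,S,z')-f(v)E(u^+,S,z')$ to the second sum, where $z'$ denotes the other variables. Its integral is $-\langle f,\phi\rangle/N$, so the $N$ pairs give $-\langle f,\phi\rangle$. For $N=0$ this holds because $\phi=0$.
\item If $\chi=1$, the unpaired variable $z_\nu$ gives $-W(S)h(f)$.
\end{itemize}
By Eq.~\eqref{ext} the total is $\langle f,\Phi\rangle$. The right hand side of Eq.~\eqref{sum} integrates to $0$ or $W(y^-,S)$, as claimed.
\end{proof}

Let $M$ be invertible. The first equation in~\eqref{key} gives $c_a=-\sum_{b,j}(M^{-1})_{ab}\langle e_b,\psi_{s_j}\rangle w_j$. Inserting this into the second, we find
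\begin{equation}\label{row}
 W(s,S)=\sum_{j=1}^m(-1)^{j-1}K(s,s_j)\,W(S_j)\,.
\end{equation}
This is the expansion of a Pfaffian along its first row. By induction on the length, $W(S)=W(\emptyset)\Pf[K(s_i,s_j)]$ for every list $S$ of even length.

It remains to identify the classical constant $W(\emptyset)$~\cite{Bru}, for which $M$ need not be invertible. Let $d=2D+\chi$. We integrate $\Delta_d(z)=(-1)^D\sum_{\sigma\in\mathfrak S_d}\sign\sigma\prod_iz_i^{\sigma(i)-1}$ term by term. After antisymmetrization each pair gives $-\frac12M_{\sigma(2j-1)\sigma(2j)}$, and an unpaired variable gives $M_{\sigma(d),d+1}$. Thus
\[
 W(\emptyset)=\frac1{2^DD!}\sum_{\sigma\in\mathfrak S_d}\sign\sigma\;(M_{\sigma(d),d+1})^\chi\prod_{j=1}^DM_{\sigma(2j-1)\sigma(2j)}=\Pf M\,,
\]
since each perfect matching of $\{1,\ldots,d+\chi\}$ occurs $2^DD!$ times. This proves Eq.~\eqref{a1}. Its case $m=2$ identifies the kernel and gives Eq.~\eqref{a2}.

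\subsection{The case of odd $m$}

For every integer $d$ and every list $S$, Eq.~\eqref{res} implies
\begin{equation}\label{lim}
 W_d(S)=\lim_{x\to\infty}x^{-d}\,W_{d+1}(x^+,S)\,.
\end{equation}
Both sides involve the same $n$, and the limit commutes with the integral because the integrands stay in a finite dimensional space. For odd $m$, we apply part (a) to $W_{d+1}(x^+,S)$ and absorb the factor $\Pf M_{d+1}$ into the first row and column. The entries of that row become $W_{d+1}(x^+,s_j)$. Using Eq.~\eqref{lim} on both sides gives Eq.~\eqref{b}.

\subsection{The case $d\le0$}

We use induction on $r=-d$. For $r=0$ and even $n$, the matrix $M_0$ is empty and Eq.~\eqref{c} is Eq.~\eqref{a1}. For $r=0$ and odd $n$ we have $W_0(S)=\int h(t)W_0(S,t^+)\,d[t]$. The Pfaffian for $W_0(S,t^+)$ is linear in its last vector $\delta_t$, which the integration replaces by $h$.

For $r\ge1$, Eq.~\eqref{lim} and the induction hypothesis express $W_{-r}(S)$ as the limit of $x^r$ times the Pfaffian belonging to
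\[
 (\ell_1,\ldots,\ell_{r-1},\delta_x,\psi_{s_1},\ldots,\psi_{s_m},h)\,,
\]
again with $h$ only for odd $n$. On the functions $f_y$, the geometric series gives $\delta_x=\sum_{a\ge1}x^{-a}\ell_a$ for large $|x|$. The terms with $a<r$ produce two equal rows and drop out, and those with $a>r$ vanish in the limit. The term $a=r$ is Eq.~\eqref{c}. This completes the proof of Theorem~\ref{thm}.\qed

\begin{thebibliography}{99}
\bibitem{Meh04} M.~L. Mehta, \emph{Random Matrices}, 3rd edition, Elsevier, Amsterdam (2004).
\bibitem{BorStr} A. Borodin and E. Strahov, Averages of characteristic polynomials in random matrix theory, \emph{Comm. Pure Appl. Math.} \textbf{59}, 161 (2006), arXiv:math-ph/0407065.
\bibitem{AkeBas} G. Akemann and F. Basile, Massive partition functions and complex eigenvalue correlations in matrix models with symplectic symmetry, \emph{Nucl. Phys. B} \textbf{766}, 150 (2007).
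\bibitem{AKP} G. Akemann, M. Kieburg and M.~J. Phillips, Skew-orthogonal Laguerre polynomials for chiral real asymmetric random matrices, \emph{J. Phys. A} \textbf{43}, 375207 (2010), arXiv:1005.2983.
\bibitem{BorBuc} G. Borot and T. Buc-d'Alch\'e, Fay identities of Pfaffian type for hyperelliptic curves, \emph{SIGMA} \textbf{20}, 054 (2024), arXiv:2312.12229.
\bibitem{AAKP} G. Akemann, G. Angermann, M. Kieburg and A. Padellaro, Derivative relations for determinants, Pfaffians and characteristic polynomials in random matrix theory, arXiv:2603.29510.
\bibitem{KG2} M. Kieburg and T. Guhr, A new approach to derive Pfaffian structures for random matrix ensembles, \emph{J. Phys. A} \textbf{43}, 135204 (2010), arXiv:0912.0658.
\bibitem{BasFor} E.~L. Basor and P.~J. Forrester, Formulas for the evaluation of Toeplitz determinants with rational generating functions, \emph{Math. Nachr.} \textbf{170}, 5 (1994).
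\bibitem{Bru} N.~G. de Bruijn, On some multiple integrals involving determinants, \emph{J. Indian Math. Soc.} \textbf{19}, 133 (1955).
\bibitem{KG1} M. Kieburg and T. Guhr, Derivation of determinantal structures for random matrix ensembles in a new way, \emph{J. Phys. A} \textbf{43}, 075201 (2010), arXiv:0912.0654.
\bibitem{BabKim} N. Babinet and T. Kimura, Pfaffian interaction and $BCD$-quiver matrix models, arXiv:2205.02527.
\bibitem{Leu} J. van de Leur, Matrix integrals and the geometry of spinors, \emph{J. Nonlinear Math. Phys.} \textbf{8}, 288 (2001), arXiv:solv-int/9909028.
\bibitem{Orl} A.~Yu. Orlov, Deformed Ginibre ensembles and integrable systems, arXiv:1210.1123.
\bibitem{BDS} J. Baik, P. Deift and E. Strahov, Products and ratios of characteristic polynomials of random Hermitian matrices, \emph{J. Math. Phys.} \textbf{44}, 3657 (2003), arXiv:math-ph/0304016.
\bibitem{AkePot} G. Akemann and A. Pottier, Ratios of characteristic polynomials in complex matrix models, \emph{J. Phys. A} \textbf{37}, L453 (2004), arXiv:math-ph/0404068.
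\bibitem{Eyn} B. Eynard, Asymptotics of skew orthogonal polynomials, \emph{J. Phys. A} \textbf{34}, 7591 (2001).
\bibitem{Kan} E. Kanzieper, Eigenvalue correlations in non-Hermitean symplectic random matrices, \emph{J. Phys. A} \textbf{35}, 6631 (2002).
\bibitem{ASM} M. Adler, T. Shiota and P. van Moerbeke, Pfaff $\tau$-functions, \emph{Math. Ann.} \textbf{322}, 423 (2002), arXiv:solv-int/9909010.
\end{thebibliography}

\end{document}
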